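# Parabelian valuation monads beyond complete fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy proved that the modules over the unit ball of a complete valued field form a parabelian category. He asked which normed semirings have this property, and whether all hypoadditive monads have it. We answer the first question for all valued commutative rings and valued division rings, and the second in the negative. For a number field $K\subset\mathbb C$, the category is parabelian if and only if, whenever $|t_0|+\dots+|t_n|=1$ with $t_i\in K$, each $|t_i|$ is the real part of an element of $K$. This holds for every Galois number field and fails for the field generated by a non-real root of $X^4-X-1$. We also prove the property for commutative unital $C^*$-algebras and disprove it for $M_2(\mathbb C)$.

## 1. Introduction

A pointed category with kernels and cokernels is *parabelian* if cokernels are stable under pullback along kernels, and kernels are stable under pushout along cokernels. Equivalently, the class of all short exact sequences is a proto-exact structure [M, Theorem 1.10].

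A *norm* on a semiring $K$ is a subadditive, submultiplicative map $|\cdot|:K\to\mathbb R_+$ that vanishes exactly at $0$ and has $|1|=1$. A *valuation* is a multiplicative norm. Put
$$\mathcal O_K=\{a\in K:|a|\le1\},\qquad T_K(n)=\Big\{t\in K^n:\ \sum t_ia_i\in\mathcal O_K\text{ for all }a\in\mathcal O_K^n\Big\}.$$
This defines a finitary monad $T_K$, whose category of algebras is denoted $\operatorname{Mod}(\mathcal O_K)$. For valued fields these monads are Durov's valuation rings [D, 5.7.13]. The case of number fields and their subrings arises in Arakelov geometry [D, S].

### Previous results

Mozgovoy [M, §3.4] showed that $\operatorname{Mod}(\mathcal O_K)$ is parabelian in the following cases:

- $K$ is a complete valued field;
- the norm is non-archimedean, or $K$ is a monoid semiring $\mathbb NG$ with the $\ell^1$-norm;
- $K\subset\mathbb C$ is a semifield that contains $|t|$ for all $t\in K$ and $1-t$ for all $t\in K\cap(0,1)$.

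The last hypothesis already fails for $\mathbb Q(i)$. He asked for a characterization of the normed semirings with this property [M, Introduction]. He also left open whether every hypoadditive monad has a parabelian category of algebras [M, §3.2]. Here *hypoadditive* means that the coordinate maps $T(n)\to T(1)^n$ are injective, as they are for every $T_K$.

Later work treats other parabelian categories, such as Banach modules [K] and mosaics [JNR]. I know of no further progress on these two questions.

### New results

Let $K$ be a commutative ring or a division ring with a valuation. If the valuation is non-archimedean, then $\operatorname{Mod}(\mathcal O_K)$ is abelian. Otherwise, by Ostrowski's theorem [B, VI.6.4], $K$ embeds in the quaternions $\mathbb H$ so that the valuation is a positive power of the usual absolute value. (In the commutative case, apply the theorem to the fraction field.) Since $T_K$ depends only on the unit ball, it remains to treat subrings of $\mathbb H$.

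Write $|K|=\{|t|:t\in K\}$. Call $\sigma\in(0,1)$ a **weight** of $K$ if there are $t_0,\dots,t_n\in K$ with
$$\sigma=|t_0|,\qquad |t_0|+\dots+|t_n|=1.$$

**Theorem A.** *Let $K$ be a subring of $\mathbb H$.*

1. *$\operatorname{Mod}(\mathcal O_K)$ is parabelian if and only if, for every $s\in K$ such that $|s|$ is a weight, there are $a,c,u\in K$ and a real number $\alpha\in(0,1)$ with*
$$a=\alpha cs,\qquad uc\in(0,1],\qquad |a|+|c|(1-|s|)=1.\tag{$*$}$$
2. *If $K$ is a subfield of $\mathbb C$, this is equivalent to the following: for every weight $\sigma$ there is $\lambda\in K\cap(0,1)$ with $1-\lambda\sigma\in|K|$.*
3. *$\operatorname{Mod}(\mathcal O_K)$ is parabelian if $K$ is stable under conjugation. This includes all subrings of $\mathbb R$, all Galois number fields, and all noncommutative division subrings of $\mathbb H$.*

For example, (3) covers Durov's generalized rings $A_N=\mathbb Z[1/N]\cap\mathbb Z_\infty$. For number fields the criterion becomes linear.

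**Theorem B.** *Let $K\subset\mathbb C$ be a field of finite degree over $K\cap\mathbb R$. Then $\operatorname{Mod}(\mathcal O_K)$ is parabelian if and only if every weight lies in $\operatorname{Re}K=\{\operatorname{Re}v:v\in K\}$.*

**Theorem C.** *Let $K\subset\mathbb C$ be a number field of degree $n$, not contained in $\mathbb R$.*

1. *If $[K:K\cap\mathbb R]\le3$, then $\operatorname{Mod}(\mathcal O_K)$ is parabelian.*
2. *If $K$ has exactly one complex place, the converse holds.*
3. *If $n\ge4$ and the Galois closure of $K$ has group $S_n$ or $A_n$ in its action on the $n$ embeddings, then $\operatorname{Mod}(\mathcal O_K)$ is parabelian if and only if $K$ has at least two complex places.*

The polynomials $X^4-X-1$ and $X^4+X+1$ both have Galois group $S_4$. The first has two real roots and the second has none. So a non-real root of the first generates a valued field whose category is not parabelian, while the roots of the second give parabelian categories. In particular, completeness cannot simply be dropped from Mozgovoy's theorem.

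**Theorem D.**

1. *$\operatorname{Mod}(\mathcal O_K)$ is parabelian for $K=C(S,\Bbbk)$ with the supremum norm, where $S$ is a nonempty compact Hausdorff space and $\Bbbk\in\{\mathbb R_+,\mathbb R,\mathbb C,\mathbb H\}$.*
2. *It is not parabelian for any of the following:*
   - *(a) $K=\mathbb F_2[\varepsilon]/(\varepsilon^2)$, with $|\varepsilon|=1$ and $|1+\varepsilon|=2$;*
   - *(b) the valued semiring $K=\mathbb N[q]\subset\mathbb R_+$, with $q\in(0,\frac12)$ transcendental;*
   - *(c) $K=M_2(\mathbb C)$ with the operator norm.*

When $S$ is a point, (1) recovers Mozgovoy's theorems on complete archimedean fields and on pointed convex spaces. Each counterexample above answers the question on hypoadditive monads negatively.

All the proofs rest on Proposition 1, a necessary and sufficient test that applies to every pointed finitary monad. For arbitrary normed semirings I do not claim a more explicit characterization than this test.

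## 2. A test on free modules

Let $T$ be a finitary monad on sets with $T(0)=\{0\}$. We call its algebras *modules*. A submodule is *normal* if it is the zero class of a congruence, that is, a kernel. For a submodule $X\subset Y$, let $Y/X$ be the quotient by the congruence generated by $X\times\{0\}$.

We use the following result, which is the last lemma of [M, §3.1] together with the remark preceding it.

> **Mozgovoy's criterion.** The category of $T$-modules is parabelian if and only if $Y/X\to Z/X$ is injective whenever $X$ is normal in $Y$ and $Y$ is normal in $Z$.

We also use Mal'cev's standard description of generated congruences. For a subset $X$ of a module $Z$, the congruence generated by $X\times\{0\}$ is the equivalence relation generated by the pairs
$$\big(w(\xi,\zeta),\,w(0,\zeta)\big),\qquad w\in T(1+n),\ \xi\in X,\ \zeta\in Z^n.\tag{1}$$
Indeed, this set of pairs contains $X\times\{0\}$ and is stable under unary polynomial maps.

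Let $x,z_1,\dots,z_n$ be the free generators of $T(1+n)$, and identify $T(n)$ with the submodule generated by the $z_i$. Let $p:T(1+n)\to T(n)$ be the retraction with $p(x)=0$. For $t\in T(n)$, let $N(t)$ be the zero class of the congruence on $T(n)$ generated by $(t,0)$, and put
$$Y_t=p^{-1}(N(t)).$$
This is a normal submodule of $T(1+n)$ containing $x$. Let $\sim$ be the congruence **on $Y_t$** generated by $(x,0)$.

**Proposition 1.** *The category of $T$-modules is parabelian if and only if, for every $n$ and every $w\in T(1+n)$, we have $w\sim t$ in $Y_t$, where $t=p(w)$.*

*Proof.* Suppose the category is parabelian. Let $X$ be the zero class of $\sim$, so that $Y_t/X=Y_t/{\sim}$. The elements $w,t\in Y_t$ have the same image in $T(1+n)/X$. By Mozgovoy's criterion, $w\sim t$.

Conversely, assume the condition, and let $X\subset Y\subset Z$ with $Y$ normal in $Z$. A chain of pairs (1) that starts in $Y$ stays in $Y$, because $Y$ is a class of a congruence containing $X\times\{0\}$. So it suffices to show that the two members of a pair (1) lying in $Y$ are equal in $Y/X$.

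Given such a pair, define $\varphi:T(1+n)\to Z$ by $x\mapsto\xi$ and $z_i\mapsto\zeta_i$. The pair is $(\varphi(w),\varphi(t))$, where $t=p(w)$. The composite $T(1+n)\to Z\to Z/Y$ kills $x$, so it factors through $p$. It also kills $t$, so it kills $Y_t$. Hence $\varphi(Y_t)\subset Y$. The resulting homomorphism $Y_t\to Y/X$ kills $x$, so it identifies $w$ and $t$. ∎

Now take $T=T_K$. Then $x=(1,0)$, $w=(s,t)$ with $s\in K$, and
$$Y_t=\{(a,b)\in T(1+n):b\in N(t)\}.$$
By (1), $\sim$ is the equivalence relation generated by the **moves**
$$vx+\sum_ju_jy_j\ \sim\ \sum_ju_jy_j,\qquad (v,u_1,\dots,u_k)\in T(1+k),\ y_j\in Y_t.\tag{2}$$
Call a move *proper* if $v\neq0$. If $s\ne0$ and $(s,t)$ is not an end of any proper move, then $\operatorname{Mod}(\mathcal O_K)$ is not parabelian.

When $K$ is a ring, equality modulo the left submodule $Kt$ is a congruence on $T(n)$. Therefore
$$N(t)\subset Kt.\tag{3}$$

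## 3. Proof of Theorem A

Let $K\subset\mathbb H$ be a subring and $T=T_K$. Write $\|t\|_1=\sum|t_i|$. Call $K$ *discrete* if it has no element $q$ with $0<|q|<1$. For fields, the description of $T(n)$ in the next lemma is due to Durov [D].

**Lemma 2.** *If $K$ is not discrete, its closure $D$ is a real subalgebra of $\mathbb H$. In all cases, $T(n)=\{t\in K^n:\|t\|_1\le1\}$.*

*Proof.* Let $q\in K$ with $0<|q|<1$. Along a subsequence, $q^k/|q|^k$ converges to a unit quaternion $v$. For real $r$, the elements $\lfloor r|q|^{-k}\rfloor q^k$ then converge to $rv$, so $\mathbb Rv\subset D$. Since $1=2\operatorname{Re}(v)v-v^2$, we get $\mathbb R\subset D$.

Clearly $\|t\|_1\le1$ implies $t\in T(n)$. Conversely, let $t\in T(n)$. If $K$ is not discrete, approximate $\bar t_i/|t_i|\in D$ by elements of $\mathcal O_K$, for each $t_i\ne0$. This gives $\|t\|_1\le1$.

If $K$ is discrete, then $\mathcal O_K\setminus\{0\}$ is a finite submonoid of $\mathbb H^\times$, hence a group. Each $t_i$ lies in $\mathcal O_K$. Evaluating $t$ at the inverses of its nonzero entries shows that it has at most one nonzero entry. ∎

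The next lemma controls congruences inside the open unit ball. It is in the spirit of the theory of totally convex spaces [PR] and of the argument in [M, §3.4], but it uses no division in $K$.

**Lemma 3.** *Suppose $K$ is not discrete. Let $L\subset K^m$ be a left $K$-submodule and $B=\{y\in L:\|y\|_1<1\}$. Let $Y\subset T(m)$ be a $T$-submodule containing $B$. Let $\equiv$ be a congruence on $Y$, and let $e\in L\cap Y$ satisfy $e\equiv0$. Then $y\equiv y'$ whenever $y,y'\in B$ and $y'-y\in Ke$.*

*Proof.* Choose $r<1$ larger than $\|y\|_1$ and $\|y'\|_1$. There are $c,u\in K$ with
$$|c|<1/r,\qquad \eta:=1-|u|-|1-uc|>0.$$
Indeed, these conditions are open in $D^2$, and they hold for real $c\in(1,1/r)$ and $u=1/c$.

Let $b\in L$ with $\|b\|_1<r$, and let $v\in K$ with $|v|\le\eta$. Then $cb\in B$ and $(v,u,1-uc)\in T(3)$. Hence
$$b+ve=ve+u(cb)+(1-uc)b\ \equiv\ u(cb)+(1-uc)b=b.$$

Write $y'=y+ke$. The set $\{d\in D:\|y+de\|_1<r\}$ is open and convex, and it contains $0$ and $k$. By density it contains a finite sequence in $K$ from $0$ to $k$ with steps of size at most $\eta$. Apply the displayed congruence at each step. ∎

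**Lemma 4.** *If $t\in K^n$ and $0<\tau=\|t\|_1<1$, then $N(t)=\{ct:c\in K,\ |c|\tau<1\}$.*

*Proof.* Here $K$ is not discrete. Lemma 3, with $L=Kt$, $Y=T(n)$ and $e=t$, gives the inclusion $\supset$.

Consider the equivalence relation on $T(n)$ that collapses the open unit ball to a point and identifies nothing else. It is a congruence: for $u\in T(k)$, the sum $\sum u_jy_j$ lies in the open ball as soon as some $y_j$ with $u_j\neq0$ does. This congruence identifies $t$ with $0$, so $N(t)$ lies in the open ball. Together with (3), this gives $\subset$. ∎

### Proof of (1)

We apply Proposition 1 to $w=(s,t)$. If $s=0$ or $t=0$, then $w\sim(0,t)$ trivially. Otherwise $\sigma=|s|$ and $\tau=\|t\|_1$ lie in $(0,1)$, and Lemma 4 gives
$$Y_t=\{(a,ct):a,c\in K,\ |a|+|c|\tau\le1,\ |c|\tau<1\}.$$
Lemma 3, with $L=K\oplus Kt$, $Y=Y_t$ and $e=x$, shows that
$$(s',t)\sim(0,t)\quad\text{whenever } s'\in K\text{ and }|s'|+\tau<1.\tag{4}$$

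It remains to treat $\sigma+\tau=1$. An element $s$ occurs in this case exactly when $|s|$ is a weight. We show that then $w\sim(0,t)$ if and only if $(*)$ has a solution.

*Suppose $(*)$ holds.* Put $\beta=uc$ and $y=(a,ct)$. Since $a\ne0$, we have $y\in Y_t$. Put
$$v=\beta s-ua=\beta(1-\alpha)s\in K.$$
Then $w=vx+uy+(1-\beta)w$. Moreover $|u|=|u|(|a|+|c|\tau)=\beta(\alpha\sigma+\tau)$, so
$$|v|+|u|+(1-\beta)=\beta(\sigma+\tau)+1-\beta=1.$$
Thus a move gives $w\sim(s-v,t)$. Since $|s-v|=(1-\beta(1-\alpha))\sigma<\sigma$, relation (4) gives $w\sim(0,t)$.

*Suppose $w\sim(0,t)$.* Then $w$ is an end of a proper move (2). The right side of a proper move has norm at most $1-|v|<1$, so $w$ is the left side. Write $y_j=(a_j,c_jt)$ and discard the terms with $u_j=0$. Then
$$s=v+\sum u_ja_j,\qquad 1=\sum u_jc_j,$$
and therefore
$$1=\sigma+\tau\le|v|+\sum|u_j|\,(|a_j|+|c_j|\tau)\le|v|+\sum|u_j|\le1.$$
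Equality holds throughout. In particular $|a_j|+|c_j|\tau=1$, which forces $a_j\neq0$ because $|c_j|\tau<1$.

By the equality case of the triangle inequality, there are real numbers $\lambda>0$, $\alpha_j>0$ and $\beta_j\ge0$ with
$$v=\lambda s,\qquad u_ja_j=\alpha_js,\qquad u_jc_j=\beta_j.$$
Since $\sum\alpha_j=1-\lambda<1=\sum\beta_j$, some $j$ satisfies $0<\alpha_j<\beta_j\le1$. For this $j$ we have $u_ja_j=(\alpha_j/\beta_j)u_jc_js$. Cancelling $u_j$ shows that $a_j,c_j,u_j$ and $\alpha=\alpha_j/\beta_j$ solve $(*)$. ∎

### Proof of (2)

If $(*)$ holds, then $\lambda=1-\alpha=1-a/(cs)$ lies in $K\cap(0,1)$, and $1-\lambda|s|=|c^{-1}|$. Conversely, if $1-\lambda|s|=|u|$, take $c=u^{-1}$, $\alpha=1-\lambda$ and $a=\alpha cs$. ∎

### Proof of (3)

We use a standard fact about square roots.

**Lemma 5.** *If a field $E\subset\mathbb R$ contains $|t|^2$ for all $t\in K$, then it contains all weights of $K$.*

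*Proof.* Let $\sum r_i=1$ with $r_i\in|K|$. The normalized trace from $E(r_0,\dots,r_n)$ to $E$ fixes the $r_i$ that lie in $E$. It kills the others, since their squares lie in $E$. So the $r_i$ outside $E$ sum to zero. As they are positive, there are none. ∎

Let $K$ be stable under conjugation and put $K_0=K\cap\mathbb R$. Let $\sigma=|s|$ be a weight and $\tau=1-\sigma$. By Lemma 5, $\sigma$ lies in the fraction field of $K_0$. Choose $d\in K_0$ with $d>0$ and $d\sigma\in K_0$. Multiplying $d$ by a power of $\sigma^2\in K_0$, we may assume $d<1$. Put
$$c=1+d\sigma,\qquad a=(1-d\tau)s,\qquad \alpha=\frac{1-d\tau}{1+d\sigma},\qquad u=\sigma^{2k},$$
with $k$ so large that $uc\le1$. Then $a,c,u\in K$ and $|a|+|c|\tau=\sigma+\tau=1$, so $(*)$ holds.

Finally, let $K\subset\mathbb H$ be a noncommutative division ring, and let $v\in K$ be non-real. The centralizer of $v$ in $\mathbb H$ is commutative, so there is $v'\in K$ with $q=vv'-v'v\ne0$. The quaternion $q$ is purely imaginary and orthogonal to the imaginary part of $v$. Hence $\bar v=qvq^{-1}\in K$. ∎

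## 4. Proof of Theorem B

Put $F=K\cap\mathbb R$, and let $\Omega\subset\mathbb C$ be the Galois closure of $K/F$. Let $G=\operatorname{Gal}(\Omega/F)$ and $H=\operatorname{Gal}(\Omega/K)$. Complex conjugation fixes $F$, so it defines an element $\kappa\in G$. The fixed field of $\langle H,\kappa\rangle$ is $K\cap\mathbb R=F$. Therefore
$$G=\langle H,\kappa\rangle.\tag{5}$$
By Lemma 5, all weights lie in $\Omega\cap\mathbb R$.

### Necessity

Suppose the category is parabelian, and let $\sigma$ be a weight. We first show that
$$\Lambda=\{\lambda\in F\cap[0,1):1-\lambda\sigma\in|K|\}$$
is infinite. It contains $0$. Given $\lambda\in\Lambda$, put
$$\sigma'=\frac{(1-\lambda)\sigma}{1-\lambda\sigma}\in|K|.$$
Then $1-\sigma'=(1-\sigma)/(1-\lambda\sigma)$ is a positive sum of elements of $|K|$, so $\sigma'$ is a weight. By Theorem A(2) there is $\mu\in F\cap(0,1)$ with $1-\mu\sigma'\in|K|$. Multiplying by $1-\lambda\sigma$ shows that $\lambda+\mu(1-\lambda)\in\Lambda$. Thus $\Lambda$ has no largest element.

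Consider the homomorphism
$$\partial:\mathbb Z[G]\to\mathbb Z[G/H],\qquad g\mapsto[gH]+[g\kappa H],$$
and let $\sum n_gg\in\ker\partial$. For $\lambda\in\Lambda$, write $(1-\lambda\sigma)^2=u\,\kappa(u)$ with $u\in K^\times$. Since $g(u)$ depends only on $gH$,
$$\prod_g\big(1-\lambda\,g(\sigma)\big)^{2n_g}=\prod_g\big(g(u)\cdot g\kappa(u)\big)^{n_g}=1.$$
As $\Lambda$ is infinite, the rational function $\prod_g(1-X\,g(\sigma))^{2n_g}$ is identically $1$. Differentiating at $X=0$ gives $\sum n_g\,g(\sigma)=0$.

So the vector $(g(\sigma))_{g\in G}$ annihilates $\ker\partial$. Since $\partial$ is given by an integer matrix, this vector lies in the image of the transposed matrix over $\Omega$. That is, there is a function $f:G/H\to\Omega$ with
$$g(\sigma)=f(gH)+f(g\kappa H)\qquad(g\in G).\tag{6}$$

Put $v=|G|^{-1}\sum_g g^{-1}(f(gH))$. Reindexing the sum shows that $v$ is fixed by $H$, so $v\in K$. It also shows that $\kappa(v)=|G|^{-1}\sum_g g^{-1}(f(g\kappa H))$. Applying $g^{-1}$ to (6) and averaging gives $\sigma=v+\bar v\in\operatorname{Re}K$.

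### Sufficiency

Suppose all weights lie in $\operatorname{Re}K$. A product of two weights is a weight, as one sees by multiplying the defining relations. So the $F$-span $A$ of $1$ and the weights is a subfield of $\Omega\cap\mathbb R$, and $A\subset\operatorname{Re}K$.

We show that every positive $e\in A$ lies in $|K|$. Taking $e=1-\sigma/2$ then verifies the condition of Theorem A(2).

Choose an $F$-linear map $\ell:A\to K$ with $\ell(e)+\overline{\ell(e)}=e$ for all $e\in A$. Let $\Phi$ be the set of $F$-embeddings $A\to\Omega$, and let $\delta\in\Phi$ be the inclusion. By Dedekind's lemma, $\Phi$ is an $\Omega$-basis of the space of $F$-linear maps $A\to\Omega$. Write $\ell=\sum_\varphi c_\varphi\varphi$.

The identities $h\ell=\ell$ for $h\in H$, and $\ell+\kappa\ell=\delta$, give
$$c_{h\varphi}=h(c_\varphi),\qquad c_\varphi+\kappa(c_{\kappa\varphi})=\mathbf 1_{\varphi=\delta}.$$
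Let $m_\varphi\in F$ be the normalized trace of $c_\varphi$ from $\Omega$ to $F$. Then
$$m_{h\varphi}=m_\varphi,\qquad m_\varphi+m_{\kappa\varphi}=\mathbf 1_{\varphi=\delta}.\tag{7}$$

Since $A$ is real, $\kappa\delta=\delta$, and so $m_\delta=\frac12$. By (7), the function $\varphi\mapsto m_\varphi^2$ is invariant under $H$ and under $\kappa$. By (5) it is invariant under $G$, which is transitive on $\Phi$. Hence $2m_\varphi=\pm1$ for every $\varphi$.

For positive $e\in A$ we may therefore define
$$u=\prod_{\varphi\in\Phi}\varphi(e)^{2m_\varphi}.$$
The first identity in (7) gives $u\in K$, and the second gives $u\bar u=e^2$. Thus $e=|u|$. ∎

## 5. Proof of Theorem C

Keep the notation $F,\Omega,G,H,\kappa$ of §4. Let $L$ be the compositum of $K$ and $\kappa(K)$.

### Proof of (1)

If $[K:F]=2$, then $K=\Omega$ is stable under conjugation, and Theorem A(3) applies.

Let $[K:F]=3$. Since $\kappa$ has order two, $G\cong S_3$ and $[\Omega\cap\mathbb R:F]=3$. The $F$-linear map $\operatorname{Re}:K\to\Omega\cap\mathbb R$ is injective, because a nonzero purely imaginary element of $K$ would have degree two over $F$. So it is surjective. Every weight therefore lies in $\operatorname{Re}K$, and Theorem B applies. ∎

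### Proof of (2)

Suppose $K$ has exactly one complex place and the category is parabelian. We produce many weights by diagonalizing trace forms. Write $\operatorname{Tr}$ for the trace of $K/\mathbb Q$.

Let $v\in K\setminus\mathbb R$. There is $\gamma\in K$ that is positive at all real places and satisfies
$$\operatorname{Tr}(\gamma)<0,\qquad \operatorname{Tr}(\gamma v)=0.$$
To see this, first work in $K\otimes\mathbb R=\mathbb R^{n-2}\times\mathbb C$. Take all real components equal to $1$. The complex component $\zeta$ can be chosen with any prescribed values of $\operatorname{Re}\zeta$ and $\operatorname{Re}(\zeta v)$, so a solution exists there. Then use the density of rational points in the rational hyperplane $\operatorname{Tr}(\gamma v)=0$.

The quadratic form $y\mapsto\operatorname{Tr}(\gamma y^2)$ is positive on each real factor and has signature $(1,1)$ on the complex factor. So its signature is $(n-1,1)$. The vector $1$ is negative, and $v$ is orthogonal to it. Extend $v_1=1$, $v_2=v$ to an orthogonal $\mathbb Q$-basis $v_1,\dots,v_n$ of $K$. The rational numbers $d_k=\operatorname{Tr}(\gamma v_k^2)$ satisfy $d_1<0$ and $d_k>0$ for $k\ge2$.

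Let $\varphi_1,\dots,\varphi_n$ be the embeddings $K\to\mathbb C$, where $\varphi_1$ is the inclusion and $\varphi_2$ is its conjugate. For $P=(\varphi_i(v_k))_{i,k}$ we have $P^{\mathsf T}\operatorname{diag}(\varphi_i(\gamma))P=\operatorname{diag}(d_k)$. Inverting gives
$$P\operatorname{diag}(d_k^{-1})P^{\mathsf T}=\operatorname{diag}(\varphi_i(\gamma)^{-1}).$$
The $(1,2)$ entry reads $\sum_k|v_k|^2/d_k=0$. Equivalently,
$$\sum_{k=2}^n\Big|\frac{d_1}{d_k}v_k^2\Big|=1.$$
So a nonzero rational multiple of $|v|^2$ is a weight or equals $1$. By Theorem B, $|v|^2\in\operatorname{Re}K$. This conclusion also holds trivially for real $v\in K$.

By polarization, $\operatorname{Re}(u\bar v)\in\operatorname{Re}K$ for all $u,v\in K$. The products $u\bar v$ span $L$ over $\mathbb Q$, so $L\cap\mathbb R\subset\operatorname{Re}K$. Comparing dimensions gives $\frac12[L:\mathbb Q]\le n$, that is, $[L:K]\le2$.

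It remains to prove that $[L:K]=[K:F]-1$. The group $G$ acts faithfully and transitively on the set $I$ of $F$-embeddings $K\to\Omega$. As there is only one complex place, $\kappa$ acts as the transposition $(\varphi_1\,\varphi_2)$.

Call $\varphi,\psi\in I$ related if $\varphi=\psi$ or if $(\varphi\,\psi)$ is a $G$-conjugate of $\kappa$. This relation is $G$-invariant. It is an equivalence relation, because $(\varphi\,\psi)(\psi\,\chi)(\varphi\,\psi)=(\varphi\,\chi)$ for distinct $\varphi,\psi,\chi$. The class of $\varphi_1$ is stable under $H$ and $\kappa$, so by (5) it is all of $I$.

Thus for each $\psi\ne\varphi_1$ in $I$ there is $g\in G$ with $\{g\varphi_1,g\varphi_2\}=\{\varphi_1,\psi\}$. Replacing $g$ by $g\kappa$ if necessary, we get $g\in H$ and $g\varphi_2=\psi$. So the $H$-orbit of $\varphi_2$ has $[K:F]-1$ elements. The stabilizer of $\varphi_2$ in $H$ is $\operatorname{Gal}(\Omega/L)$, which gives $[L:K]=[K:F]-1$. Hence $[K:F]\le3$. ∎

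### Proof of (3)

The Galois action is primitive, so $\mathbb Q$ is the only proper subfield of $K$. In particular $F=\mathbb Q$. If there is exactly one complex place, part (2) shows that the category is not parabelian.

Otherwise, number the embeddings so that $\varphi_1$ is the inclusion, $\varphi_2=\kappa\varphi_1$ and $\varphi_4=\kappa\varphi_3$. We show that every weight is rational. Theorem B then finishes the proof.

Let $\sigma=|u|$ be a weight, and put $u_i=\varphi_i(u)$. By Lemma 5, $\sigma\in L\cap\mathbb R$, so $\sigma$ is fixed by the setwise stabilizer of $\{1,2\}$ in $G$. We may therefore define $\sigma_{ij}=g(\sigma)$ for any $g$ with $g\{1,2\}=\{i,j\}$. Then $\sigma_{ij}^2=u_iu_j$.

For distinct $i,j,k$, the number
$$\epsilon_{ijk}=\frac{\sigma_{ij}\sigma_{jk}\sigma_{ik}}{u_iu_ju_k}$$
is $\pm1$. Since $G$ is transitive on three-element subsets, these signs are Galois conjugate, hence all equal. The identity $\epsilon_{123}\epsilon_{134}=1$ gives
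$$\sigma_{12}\sigma_{34}\sigma_{14}\sigma_{23}=u_1u_2u_3u_4=(\sigma_{12}\sigma_{34})^2.$$
Also $\sigma_{34}$ is real and $\sigma_{23}=\overline{\sigma_{14}}$. Hence
$$M(\sigma)=\begin{pmatrix}\sigma_{12}&\sigma_{14}\\ \sigma_{23}&\sigma_{34}\end{pmatrix}$$
is Hermitian with determinant zero. Its first entry $\sigma$ is positive, so it is positive semidefinite.

By definition, $\sigma$ belongs to a finite family of weights with sum $1$. The corresponding matrices sum to $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Being positive semidefinite, each of them kills the vector $(1,-1)$. So $\sigma_{12}=\sigma_{14}$, and hence $u_2=u_4$. Thus $u$ lies in a proper subfield of $K$, and $\sigma\in\mathbb Q$. ∎

## 6. Proof of Theorem D

### Proof of (1)

Testing on constant functions shows that $T(n)$ consists of the tuples with $\sum|t_i|\le1$ pointwise. In this proof $|\cdot|$ denotes the pointwise absolute value.

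Let $(s,t)\in T(1+n)$. Put $\rho=1-\sum|t_i|$ and $u=(1+\rho)^{-1}$. Both lie in $K$, and $|s|\le\rho\le1$.

Apply the operation $(\rho,t)\in T(1+n)$ to the elements $t,z_1,\dots,z_n$ of $T(n)$. The result is $b=(1+\rho)t$. Replacing the first argument by $0$ gives $t$ instead, so $b\in N(t)$. Since $\sum|b_i|=1-\rho^2$, both $(\rho s,b)$ and $(0,b)$ lie in $Y_t$.

The pairs $(us,u)$ and $(u\rho s,u)$ lie in $T(2)$. They give two moves:
$$(s,t)=us\,x+u\,(\rho s,b)\ \sim\ (u\rho s,t)=u\rho s\,x+u\,(0,b)\ \sim\ (0,t).$$
So Proposition 1 applies. ∎

### Proof of (2)

In each case we exhibit $w=(s,t)$ with $s\ne0$ that is not an end of any proper move.

**(a)** Here $\mathcal O_K=\{0,1,\varepsilon\}$, and $T(n)$ consists of the standard basis vectors together with $\{0,\varepsilon\}^n$. Take $w=(\varepsilon,\varepsilon)$. By (3), $N(\varepsilon)\subset\{0,\varepsilon\}$. In a proper move all $u_j$ lie in $\{0,\varepsilon\}$, so both ends have second coordinate $0$. Neither end is $w$.

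**(b)** Here $T(n)=\{t\in K^n:\sum t_i\le1\}$. Take $w=(q,q)$. Having the same constant term, as a polynomial in $q$, is a congruence on $T(1)$. So $N(q)\subset qK$.

If $w$ is an end of a move, the second coordinate gives $\sum u_jc_j=1$ for some $c_j\in K$. Then some $u_j$ has nonzero constant term, so $u_j\ge1$. This forces $v=0$.

**(c)** Let $\|\cdot\|$ be the Euclidean norm on $\mathbb C^2$. For a unit vector $\eta$, the maximum of $|\langle\sum t_ia_i\eta,\xi\rangle|$ over contractions $a_i$ is $\sum\|t_i^*\xi\|$. Hence
$$T(n)=\Big\{t:\ \sum\|t_i^*\xi\|\le\|\xi\|\text{ for all }\xi\in\mathbb C^2\Big\}.$$

Put $P=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $\omega=e^{2\pi i/5}$. Let $R_k=P\operatorname{diag}(1,\omega^k)$ for $0\le k\le4$, and let $R_5,R_6$ be the coordinate projections. On the unit sphere,
$$f(\xi):=\sum_{k=0}^6\|R_k\xi\|=\sum_{k=0}^4\sqrt{5+8\operatorname{Re}(\omega^k\bar\xi_1\xi_2)}+\sqrt{1+2|\xi_1\xi_2|}.$$
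This equals $5\sqrt5+1+|\xi_1\xi_2|+O(|\xi_1\xi_2|^2)$. So the maximum $\mu$ of $f$ is attained at a point $(\xi_1,\xi_2)$ with $\xi_1\xi_2\ne0$. It is then attained on the whole set
$$C=\{(\xi_1,\omega^k\xi_2):0\le k\le4\},$$
whose members span five distinct lines. Define
$$w=(s,t)=\mu^{-1}(R_0^*,\dots,R_6^*)\in T(7).$$

Suppose $w$ is an end of a move. By (3), $w=v'x+\sum u_j(a_j,c_jt)$ with $v'\in\{0,v\}$. For $\xi\in C$,
$$\begin{aligned}1=\|s^*\xi\|+\sum_i\|t_i^*\xi\|&\le\|v'^*\xi\|+\sum_j\Big(\|a_j^*u_j^*\xi\|+\sum_i\|t_i^*c_j^*u_j^*\xi\|\Big)\\&\le\|v^*\xi\|+\sum_j\|u_j^*\xi\|\le1.\end{aligned}$$
Equality holds throughout. If $v'=0$, then $v^*$ vanishes on $C$, so $v=0$.

Let $v'=v$. The matrices $s$ and $t_1$ are invertible, and an operator on $\mathbb C^2$ with three distinct eigenlines is scalar. So equality in the triangle inequalities yields real numbers $\lambda,\alpha_j,\beta_j\ge0$ with
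$$v=\lambda s,\qquad u_ja_j=\alpha_js,\qquad u_jc_j=\beta_j,\qquad \lambda+\sum\alpha_j=\sum\beta_j=1.$$
Equality in the second step gives
$$\|u_j^*\xi\|=\beta_j+(\alpha_j-\beta_j)\|s^*\xi\|\qquad(\xi\in C).\tag{8}$$

For $\xi=(\xi_1,e^{i\theta}\xi_2)$, both $\|u_j^*\xi\|^2$ and $Q(\theta)=\|s^*\xi\|^2$ are real trigonometric polynomials of degree at most one. The degree of $Q$ is exactly one, since $\xi_1\xi_2\ne0$.

Suppose $\beta_j(\alpha_j-\beta_j)\ne0$. Squaring (8) shows that $\sqrt Q$ agrees at five points with a real trigonometric polynomial $p$ of degree at most one. Then $p^2-Q$ has degree at most two and has five zeros, so $p^2=Q$. This is impossible, because $Q$ has degree one.

Hence $\alpha_j=\beta_j$ whenever $\beta_j\ne0$. It follows that $\sum\alpha_j\ge1$, so $\lambda=0$ and $v=0$. The move is not proper. ∎
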